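\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem*{problem}{Problem 1}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{supB}{Supplement B}
\newtheorem*{corB}{Corollary B}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title[Torelli theorems for Quot schemes of points]{Torelli theorems for Quot schemes of points in every dimension and characteristic}
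\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a vector bundle of rank $r\ge2$ on a smooth projective variety $X$ over an algebraically closed field, and let $Q_d(E,X)$ be the Quot scheme of its quotients of length $d\ge 2$. We prove that the reduced scheme underlying $Q_d(E,X)$ determines $d$, $X$, and $E$ up to a line bundle. For $d\geq3$, every isomorphism of such Quot schemes is natural on the principal component, up to an explicit twist by an abelian variety of automorphisms of $\PP(E)$. In characteristic zero and for $r\ge d+2$, this description holds on the whole Quot scheme, which can be reducible and non-reduced. We also describe the isomorphisms for $d=2$. The case of complex curves is a theorem of Bansal, Sarkar and Vats.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed, of any characteristic. Let $X$ be a smooth projective variety of dimension $n\ge1$, let $E$ be a vector bundle of rank $r$ on $X$, and let $\pi\colon P=\PP(E)\to X$ be the projective bundle. The Quot scheme $Q_d(E,X)$ parametrizes the quotients of $E$ of length $d$. It has a Hilbert--Chow morphism $\varphi$ to the symmetric power $X^{(d)}$. The quotients supported at $d$ distinct points form an irreducible open subset, whose closure, with the reduced structure, is the \emph{principal component}.

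An isomorphism $h\colon X_1\to X_2$ and an isomorphism $E_1\cong h^*E_2\otimes L$, with $L$ a line bundle, induce an isomorphism $Q_d(E_1,X_1)\to Q_d(E_2,X_2)$. It depends only on the resulting isomorphism of projective bundles $P_1\to P_2$, and is called \emph{natural}.

\begin{problem}
Does $Q_d(E,X)$ determine $d$ and the projective bundle $P\to X$? How far can an isomorphism of Quot schemes be from a natural one?
\end{problem}

For complex curves and $r,d\geq2$, this was solved by Bansal, Sarkar and Vats \cite[Theorem B and Supplement B]{BSV}, following work of Biswas--Dhillon--Hurtubise \cite{BDH} and Gangopadhyay \cite{Ga}. Every isomorphism is then natural, up to one involution $\alpha_{C,r}$ of $Q_2(\OO_C^{\oplus r},C)$. Their proof uses surface braid groups and the direct image of the tangent bundle of the Quot scheme.

In higher dimension, the problem has been studied for Hilbert schemes, where $r=1$, over $\mathbb C$. For surfaces see \cite{BOR,BSV2}. For $n\ge3$ and $d\le3$, a Torelli theorem was recently proved by Sarkar \cite{Sa}. All these Hilbert schemes are smooth. By contrast, $Q_d(E,X)$ is singular whenever $n,r,d\ge2$, and it can have generically non-reduced components \cite{JS}. It is then not even clear that an isomorphism respects the principal components. Our first result answers the first question of Problem 1 for all $r,d\ge2$.

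\begin{thmA}
For $i=1,2$, let $E_i$ be a vector bundle of rank $r_i\ge2$ on a smooth projective variety $X_i$ of dimension $n_i\geq1$, and let $d_i\ge2$. The following are equivalent:
\begin{enumerate}
\item $Q_{d_1}(E_1,X_1)\cong Q_{d_2}(E_2,X_2)$;
\item $Q_{d_1}(E_1,X_1)_\red\cong Q_{d_2}(E_2,X_2)_\red$;
\item $d_1=d_2$, and $E_1\cong h^*E_2\otimes L$ for an isomorphism $h\colon X_1\to X_2$ and a line bundle $L$.
\end{enumerate}
\end{thmA}

The bounds on $r_i$ and $d_i$ are both needed. For $d=1$, a product of two projective spaces has two projective bundle structures. For $r=1$, non-isomorphic curves of genus two can have isomorphic symmetric squares; see \cite[\S1]{BSV}.

The answer to the second question involves two constructions. Let $A=A(P)$ be the largest abelian subvariety of $\Aut^0(P)$. It acts on $X$ and on $Q_d(E,X)$. A morphism $f\colon X\to A$ determines $f_*\in\End(A)$ by the rule $f(a\cdot x)=f_*(a)+f(x)$. If $1+df_*$ is invertible in $\End(A)$, then
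\[
\tau_f(q)=\bigl(f(x_1)+\dots+f(x_d)\bigr)\cdot q,\qquad\text{where }\varphi(q)=x_1+\dots+x_d,
\]
is an automorphism of $Q_d(E,X)$; see \S2.5. We call it a \emph{twist}. Twists are modelled on the non-natural automorphisms of Hilbert schemes found in \cite{Sas,Gi,BSV2}. For instance, if $X$ is the square of an elliptic curve and $E$ is trivial, then $f(u,v)=(v,0)$ gives a non-natural twist for every $d\geq2$.

Next, call an isomorphism $G\colon P_1^d\to P_2^d$ \emph{admissible} if it is $S_d$-equivariant, lies over an isomorphism $g\colon X_1^d\to X_2^d$, and is the fibre product of isomorphisms $\pr_i^*P_1\to\pr_i^*P_2$ over $g$, for $1\le i\le d$. Suppose that $X=X'\times X''$ and $P=P'\times X''$ for a projective bundle $P'\to X'$, where $X'$ or $X''$ may be a point. Then the \emph{partial swap}
\[
\bigl((p_1',x_1''),(p_2',x_2'')\bigr)\longmapsto\bigl((p_1',x_2''),(p_2',x_1'')\bigr)
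\]
is an admissible automorphism of $P^2$. We use the same name for the involution of $Q_2(E,X)$ that it induces. For Hilbert squares this construction appears in \cite{BOR}. When $X'$ is a point and $X''=C$ is a curve, it gives $\alpha_{C,r}$.

\begin{thmB}
Let $E_i$ be a vector bundle of rank $r\ge2$ on a smooth projective variety $X_i$ of dimension $n\geq1$, for $i=1,2$, and let $\sigma\colon Q_d(E_1,X_1)_\red\to Q_d(E_2,X_2)_\red$ be an isomorphism.
\begin{enumerate}
\item If $d\ge3$, then on the principal component $\sigma$ equals a natural isomorphism followed by a twist.
\item If $d=2$, then the Quot schemes are normal varieties, and the isomorphisms between them correspond bijectively to the admissible isomorphisms $P_1^2\to P_2^2$. If moreover $A(P_2)=0$ or $n=1$, then $\sigma$ is a natural isomorphism followed by a partial swap.
\end{enumerate}
\end{thmB}

One would like the equality in (1) to hold on the whole Quot scheme. We prove this in the following cases.

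\begin{supB}
The equality in Theorem B(1) holds on all of $Q_d(E_1,X_1)_\red$ if $n\le2$. If $\operatorname{char}k=0$ and $r\ge d+2$, with $d\geq 3$ and $n$ arbitrary, then every isomorphism of schemes $Q_d(E_1,X_1)\to Q_d(E_2,X_2)$ is a natural isomorphism followed by a twist.
\end{supB}

In the remaining cases we do not decide whether a nontrivial automorphism can restrict to the identity on the principal component. Theorem A is not affected by this question.

Write $\Aut_*(P)$ for the group of automorphisms of $P$ that descend to $X$.

\begin{corB}
Let $r\ge2$.
\begin{enumerate}
\item For curves in any characteristic and $d\geq2$, every isomorphism $\sigma$ of Quot schemes is natural, unless $d=2$, the projective bundles are trivial, and $\sigma$ is a natural isomorphism followed by $\alpha_{C,r}$.
\item Suppose that $d\ge3$ and $\Aut^0(X)$ is affine, as happens when $H^1(X,\OO_X)=0$ or $K_X$ is ample. If $n=2$, then $\Aut(Q_d(E,X)_\red)=\Aut_*(P)$. If $\operatorname{char}k=0$ and $r\ge d+2$, then $\Aut(Q_d(E,X))=\Aut_*(P)$ for every $n$.
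\end{enumerate}
\end{corB}

As in \cite{BSV}, the first task is to show that an isomorphism descends to the symmetric powers. This is Theorem \ref{descent}, the main step. If descent failed, then every rational curve in a fibre of one Hilbert--Chow morphism would meet the big diagonal of the other. The punctual fibres are too large for this, except in two borderline cases that we exclude separately. The isomorphism then lifts to $P^d$, where we analyse it using \S3. Supplement B is proved in \S5.

\section{Preliminaries}

We keep the notation of the introduction, with $r,d\ge2$, and add the following.
\begin{itemize}
\item Varieties are integral. Numerical equivalence is written $\equiv$, and line bundles are often written additively.
\item $Q=Q_d(E,X)$, and $M$ is its principal component. A point of $Q$ is a subsheaf $K\subset E$, with quotient $F=E/K$.
\item $\Delta\subset X^{(d)}$ is the big diagonal. It is irreducible of dimension $(d-1)n$. Its complement is $U$, and $V=\varphi^{-1}(U)$. The preimages of $U$ in $X^d$ and $P^d$ are $X^d_\circ$ and $P^d_\circ$.
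\item $H=\det(\pr_{Q*}\FF)$, where $\FF$ is the universal quotient on $X\times Q$.
\item When two Quot schemes are present, these objects carry subscripts $1$ and $2$.
\end{itemize}

\subsection{The Hilbert--Chow morphism and local models}
We recall some standard facts; see \cite{Gr,JS,St}. We have $V\times_UX^d_\circ=P^d_\circ$, so $V\to U$ is smooth with fibres $(\PP^{r-1})^d$. Thus $M$ is the only irreducible component of $Q$ that meets all fibres of $\varphi$. Since $X^{(d)}$ is normal, $\varphi_*\OO_M=\OO_{X^{(d)}}$. If $I$ is the ideal of the support of a cycle, the reduced fibre over that cycle embeds in the Grassmannian of $d$-dimensional quotients of $H^0(E/I^dE)$, and $H$ restricts to the Pl\"ucker bundle. So $H$ is $\varphi$-ample.

Over an \'etale neighbourhood of a cycle $\sum m_ix_i$ with distinct $x_i$, the scheme $Q$ is isomorphic to $\prod_iQ_{m_i}(\OO^{\oplus r},\Aff^n)$. Let $\mathcal C$ be the scheme of commuting $n$-tuples of $d\times d$ matrices. Then $Q_d(\OO^{\oplus r},\Aff^n)$ is the quotient, by a free action of $\GL_d$, of the open subscheme of $\mathcal C\times\Hom(k^r,k^d)$ where the image of $k^r$ generates $k^d$ as a module.

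For $n=1$, $Q$ is a smooth variety. The fibres of $\varphi$ are then irreducible, since each is the image of a tower of projective bundles parametrizing successive elementary modifications of $E$. For $n=2$ we have $Q_\red=M$, because $\mathcal C$ is irreducible \cite{MT}; see also \cite{EL}.

\subsection{Lines and line bundles}
Let $K''\subset K'\subset E$ have colengths $d+1$ and $d-1$, with $K'/K''\cong k(x)^{\oplus2}$ for some $x\in X$. The subsheaves of colength $d$ between them form a $\PP^1$ of $H$-degree one in a fibre of $\varphi$. We call it a \emph{line}. For complex curves, part (2) of the next lemma is due to Gangopadhyay and Sebastian \cite{GS}.

\begin{lemma}\label{picard}
\begin{enumerate}
\item Any two points of a geometric fibre of $\varphi$ are joined by a chain of lines.
\item Every line bundle $D$ on $Q_\red$ satisfies $D\equiv aH+\varphi^*\Lambda$ for some $a\in\mathbb Z$ and $\Lambda\in\operatorname{Pic}(X^{(d)})\otimes\mathbb Q$.
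\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K\ne\widetilde K$ have the same cycle, and put $K_0=K\cap\widetilde K$. Then $K/K_0$ and $\widetilde K/K_0$ have the same nonzero cycle. Pick $x$ in its support. Choose $K_0\subset K''\subset K$ and $K_0\subset N\subset\widetilde K$ with $K/K''\cong N/K_0\cong k(x)$. Then $(K+N)/K''\cong k(x)^{\oplus2}$, so $K$ and $K''+N$ lie on a line. The intersection of $K''+N$ with $\widetilde K$ is strictly larger than $K_0$, and we conclude by induction.

(2) Part (1) is valid for every length, so $Q_{d-1}(E,X)$ is connected. Lines are parametrized by the Grassmannian of rank two quotients of the universal subsheaf on $X\times Q_{d-1}(E,X)$. This scheme is projective. It is connected, because $r\ge2$ makes all its fibres nonempty and connected. Hence $D$ has the same degree $a$ on all lines. Replacing $D$ by $D-aH$, we assume $a=0$.

Let $u,v\colon C\to Q$ be morphisms from a smooth projective curve. We show that
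\begin{equation}\label{samecycle}
\varphi u=\varphi v\quad\Longrightarrow\quad\deg u^*D=\deg v^*D .
\end{equation}
Apply (1) over the algebraic closure of $k(C)$. After a finite base change, it suffices to treat the case where the generic points of $u$ and $v$ lie on one line. The space of lines is projective, so $u$ and $v$ come from two sections of a $\PP^1$-bundle over $C$ whose fibres map to lines. The pullback of $D$ to this bundle comes from $C$, which proves \eqref{samecycle}. Taking $v$ constant, we see that $D$ is numerically trivial on the fibres of $\varphi$.

A rational section of $\pi$ gives a rational map $X^d\dashrightarrow Q$ over $X^{(d)}$. Let $T$ be the normalization of its graph, $\beta\colon T\to X^d$ the projection, and $D_T$ a divisor representing the pullback of $D$. Since $X^d$ is smooth, $\Lambda'=\beta_*D_T$ is Cartier. The divisor $D_T-\beta^*\Lambda'$ is $\beta$-exceptional and numerically trivial over $X^d$. It is therefore zero, by the negativity lemma, which holds in all characteristics \cite[\S2]{Bi}.

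Given $u\colon C\to Q$, after a finite base change we can lift $\varphi u$ to $\gamma\colon C\to X^d$, and lift $s\gamma$ to $T$ for every $s\in S_d$. By \eqref{samecycle}, $\deg u^*D=\deg\gamma^*s^*\Lambda'$ for every $s$. The norm of $\Lambda'$ is a line bundle on $X^{(d)}$ whose pullback to $X^d$ is $\sum_ss^*\Lambda'$. So we may take $\Lambda=\operatorname{Nm}(\Lambda')/d!$.
\end{proof}

\subsection{Curvilinear quotients}
Fix $x\in X$, with complete local ring $(R,\mm)$, and trivialize $E$ near $x$. Let $\Phi\subset\varphi^{-1}(dx)$ be the set of quotients with $F\cong\OO_Z$, where $Z\cong\operatorname{Spec}k[t]/(t^d)$. The smooth connected group
\[
\Gamma=\Aut(R/\mm^d)_\red\ltimes\GL_r(R/\mm^d)
\]
acts on the reduced fibre $\varphi^{-1}(dx)_\red$.

\begin{lemma}\label{curvilinear}
The set $\Phi$ is a $\Gamma$-orbit of dimension $(d-1)n+d(r-2)+1$. A closed subset of $\Phi$ that meets every complete rational curve in $\Phi$ has codimension at most one.
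\end{lemma}

\begin{proof}
For suitable coordinates and a suitable basis, any point of $\Phi$ is the submodule $(t_1^d,t_2,\dots,t_n)\oplus R^{r-1}$. So $\Phi$ is an orbit. The schemes $Z$ depend on $(d-1)(n-1)$ parameters. For each $Z$, the surjections $\OO_Z^{\oplus r}\to\OO_Z$ modulo units depend on $d(r-1)$ parameters. This gives the dimension.

For fixed $Z$, the surjections with constant coefficients form a $\PP^{r-1}\subset\Phi$. Hence $\Phi$ contains a complete rational curve. By \cite[Theorem 2]{Kl1}, in any characteristic, a general translate of a subvariety of a homogeneous space meets a given subvariety in the expected dimension or not at all. So a general translate of our curve misses any given closed subset of codimension at least two.
\end{proof}

\subsection{Quotients of length two}
An admissible isomorphism maps $P^d_{1,\circ}$ onto $P^d_{2,\circ}$, since $g$ is equivariant. It therefore induces an isomorphism $V_1\to V_2$. Two admissible isomorphisms inducing the same map differ by an element of $S_d$. They are then equal, since both respect the order of the factors.

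\begin{lemma}\label{two}
The scheme $Q_2(E,X)$ is a normal variety, and it is singular if $n\ge2$. For $d=2$, the map $V_1\to V_2$ induced by an admissible isomorphism extends to an isomorphism of the Quot schemes.
\end{lemma}

\begin{proof}
The entries of the commutators of the matrices $\left(\begin{smallmatrix}a_i&b_i\\c_i&e_i\end{smallmatrix}\right)$ are, up to sign, the $2\times2$ minors of the $3\times n$ matrix with columns $(a_i-e_i,b_i,c_i)$. So $\mathcal C$ is the product of $\Aff^n$ and the cone over the Segre variety $\PP^2\times\PP^{n-1}$. As $Q_2(E,X)$ is connected, the first assertion follows from \S2.1.

For the second we use the morphism $\rho\colon P^{[2]}\to Q_2(E,X)$, introduced by Stark \cite{St} for surfaces, which sends $Z$ to $E\to\pi_*\OO_Z(1)$. This map of sheaves is surjective, because $Z$ either embeds in $X$ or lies in a fibre of $\pi$. If $\rho(Z)=[E\to F]$, then $Z\subset\PP(F)$. If $F$ is cyclic, $\PP(F)$ has length two and equals $Z$. Otherwise $F\cong k(x)^{\oplus2}$. Thus $\rho$ is birational, and its nontrivial fibres are the sets $\ell^{[2]}$, for $\ell$ a projective line in a fibre of $\pi$.

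Let $G$ be admissible. It preserves the diagonals, and restricts on them to an isomorphism $h\colon P_1\to P_2$. Since $P^{[2]}$ is the quotient by $S_2$ of the blow-up of $P^2$ along the diagonal, $G$ induces $P_1^{[2]}\cong P_2^{[2]}$. Over the diagonal of $X_1^2$ we have $G=h\times h$, so $\ell^{[2]}$ goes to $h(\ell)^{[2]}$. By normality, the isomorphism descends to the Quot schemes.
\end{proof}

\subsection{Abelian varieties of automorphisms}
For a smooth projective variety $Y$, let $A=A(Y)$ be the largest abelian subvariety of $\Aut^0(Y)$. We use the following standard facts; see \cite[\S\S3 and 7]{Br}.
\begin{itemize}
\item A complete subvariety of $\Aut^0(Y)$ through the identity generates a complete connected subgroup, and so lies in $A$.
\item The stabilizers in $A$ of points of $Y$ are affine, hence finite.
\item By Blanchard's lemma, $\Aut^0(Y^d)=\Aut^0(Y)^d$. So every automorphism of $Y^d$ normalizes $A^d=A(Y^d)$. By the same lemma, the action of $\Aut^0(P)$ descends to $X$.
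\item A morphism from a product of complete varieties to an abelian variety is a sum of morphisms from the factors.
\end{itemize}
By the last fact, for any $f\colon Y\to A$ there is $f_*\in\End(A)$ with $f(a\cdot y)=f_*(a)+f(y)$. Define $T_f\colon Y^d\to Y^d$ by $T_f(y)=\bigl(\sum_if(y_i)\bigr)\cdot y$, where $A$ acts diagonally.

Suppose that $w=1+df_*$ is invertible. The morphism $s(y)=\sum_if(y_i)$ satisfies $s(a\cdot y)=s(y)+df_*(a)$, so $sT_f=ws$. It follows that $T_f$ has inverse $T_{-w^{-1}f}$. When $Y=P$, the map $f$ factors through $X$, and the same computation shows that $\tau_f$ is an automorphism of the scheme $Q$. In this case $T_f$ is admissible and induces $\tau_f|_V$.

\section{Equivariant automorphisms of Cartesian powers}

Over $\mathbb C$, the corresponding results on automorphisms of symmetric powers are in \cite[Theorems C and D]{BSV2} for surfaces and for varieties with $H^1(\OO)=0$ or ample canonical class; see also \cite[Theorem B]{Sa}. The proof below is a rigidity argument of the kind used in cancellation problems \cite{Fu}.

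\begin{proposition}\label{powers}
Let $Y$ be a smooth projective variety, $A=A(Y)$, and $G$ an $S_d$-equivariant automorphism of $Y^d$ that is the identity on the small diagonal.
\begin{enumerate}
\item If $d\ge3$, then $G=T_f\circ h^{\times d}$ for some $h\in\Aut(Y)$ and some $f\colon Y\to A$ with $1+df_*$ invertible.
\item If $d=2$ and $A=0$, then there is a decomposition $Y=Y'\times Y''$ for which
\[
G\bigl((y',y''),(z',z'')\bigr)=\bigl((y',z''),(z',y'')\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $G=(G_1,\dots,G_d)$ and $Y^d=Y\times Y^{d-1}$. For $\mathbf z=(z^1,\dots,z^d)\in(Y^{d-1})^d$, define $\theta_{\mathbf z}\colon Y\to Y$ and $w_{\mathbf z}\colon Y\to Y^{d-1}$ by
\begin{equation}\label{mix}
\bigl(G_1(y,z^1),\dots,G_d(y,z^d)\bigr)=G\bigl(\theta_{\mathbf z}(y),w_{\mathbf z}(y)\bigr).
\end{equation}
If all $z^i$ are equal, then $\theta_{\mathbf z}$ is the identity and $w_{\mathbf z}$ is constant. By the rigidity lemma, $w_{\mathbf z}$ is constant for every $\mathbf z$. Also $\theta_{\mathbf z}^*L\equiv L$ for $L$ ample, so $\theta_{\mathbf z}$ is finite of degree one, hence an automorphism. The parameter space is complete, so $\theta_{\mathbf z}\in A$.

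Let $\overline Y$ be the set of $A$-orbits in $Y(k)$. As $G$ normalizes $A^d$, it induces a bijection $\overline G$ of $\overline Y^d$. By \eqref{mix}, the image of $\{y\}\times\overline Y^{d-1}$ is the product of its $d$ projections. By equivariance, it has the form
\begin{equation}\label{box}
\overline G\bigl(\{y\}\times\overline Y^{d-1}\bigr)=I(y)\times J(y)^{d-1}.
\end{equation}
Moreover $y\in I(y)$, since $G$ fixes the small diagonal.

\medskip
\noindent\underline{\textbf{Case 1: $d\ge3$.}}

For $y,y'\in\overline Y$, the third coordinate of $\overline G(y,y',\dots)$ lies in $J(y)\cap J(y')$. The sets \eqref{box} are pairwise disjoint, so the sets $I(y)$ are pairwise disjoint. Hence $I(y)=\{y\}$, and $\overline G$ is the identity.

Fix $y_0\in Y$, and put $z_0=(y_0,\dots,y_0)\in Y^{d-1}$ and $e(y)=G_1(y,z_0)$. Then $e(y)\in A\cdot y$.

\begin{claim}
There is a unique morphism $c\colon Y^{d-1}\to A$ with $G_1(y,z)=c(z)\cdot e(y)$.
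\end{claim}

\begin{proof}
Take $\mathbf z=(z,z_0,\dots,z_0)$ in \eqref{mix}. Since $\overline G$ is the identity, the constant $w_{\mathbf z}$ lies in $A^{d-1}\cdot z_0$. So $(\theta_{\mathbf z}(y),w_{\mathbf z})=b\cdot(y,z_0)$ for some $b\in A^d$ independent of $y$. Let $c(z)$ be the first component of $GbG^{-1}\in A^d$. Then $G_1(y,z)=c(z)\cdot e(y)$ for all $y$.

A subgroup scheme of $A$ fixing $e\in\operatorname{Mor}(Y,Y)$ also fixes the surjection $A\times Y\to Y$, $(a,y)\mapsto a\cdot e(y)$, because $A$ is commutative. It therefore acts trivially on $Y$, and is trivial. Thus the orbit map $A\to\operatorname{Mor}(Y,Y)$, $a\mapsto a\circ e$, is a closed immersion. The morphism $z\mapsto G_1(-,z)$ has reduced source and lands in this orbit, so $c$ is a morphism and is unique.
\end{proof}

The morphism $c$ is symmetric and $c(z_0)=0$. Hence $c(y_2,\dots,y_d)=\sum_{j\ge2}f_0(y_j)$ for some $f_0\colon Y\to A$. Putting $h(y)=(-f_0(y))\cdot e(y)$, we obtain
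\[
G_i(y_1,\dots,y_d)=\Bigl(\sum_{j=1}^df_0(y_j)\Bigr)\cdot h(y_i).
\]

We check that $h$ is an automorphism. Since $G$ normalizes $A^d$, there is $u\in\End(A)$ with $h(a\cdot y)=u(a)\cdot h(y)$. Let $f_0',h',u'$ be the corresponding data for $G^{-1}$. For $y\in Y^d$ we get
\[
y_1=\Psi(y)\cdot h'h(y_1),\qquad\text{where }\Psi(y)=\sum_jf_0'(G_j(y))+u'\Bigl(\sum_jf_0(y_j)\Bigr).
\]
Stabilizers are finite, so $\Psi$ is constant on each $\{y_1\}\times Y^{d-1}$. Being symmetric, it is constant. Thus $h'h$ is an automorphism. The same holds for $hh'$, so $h$ is an automorphism.

Now $G=T_f\circ h^{\times d}$ with $f=f_0h^{-1}$. Conjugation by the automorphism $T_f$ acts on the diagonal subgroup $A\subset A^d$ as $1+df_*$. This endomorphism thus has trivial scheme-theoretic kernel, and is invertible.

\medskip
\noindent\underline{\textbf{Case 2: $d=2$ and $A=0$.}}

Write $G(y,z)=(y*z,z*y)$, so that $y*y=y$. Fix $y_0\in Y$. By \eqref{box}, the map $z\mapsto(z',z'')=(z*y_0,y_0*z)$ is an isomorphism from $Y$ onto $Y'\times Y''=J(y_0)\times I(y_0)$. The point $y*z$ is independent of $z'$ when $y=y_0$, hence for all $y$ by the rigidity lemma. Likewise it is independent of $y''$. So for $w=(y',z'')$ we have $y*z=w*w=w$.
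\end{proof}

\section{Isomorphisms of Quot schemes}

In this section we prove Theorems A and B. We begin with a restriction on the curves on which a nef and $\varphi$-ample class can vanish.

\begin{lemma}\label{split}
Let $D=H+\varphi^*\Lambda$ be nef, where $\Lambda\in\operatorname{Pic}(X^{(d)})\otimes\mathbb Q$. Let $u\colon C\to Q$ be a nonconstant morphism from a smooth projective curve, with $\deg u^*D=0$. Suppose that $\varphi u=\gamma'+\gamma''$, where $\gamma'\colon C\to X^{(d')}$ and $\gamma''\colon C\to X^{(d'')}$ have disjoint supports at every point of $C$, and $d',d''\ge1$. Then $\gamma''$ is not constant and $C\not\cong\PP^1$.

In particular, every complete rational curve of $D$-degree zero meets $\varphi^{-1}(\Delta)$.
\end{lemma}

\begin{proof}
The family of quotients on $X\times C$ splits as $\FF'\oplus\FF''$ according to the supports. Put
\[
\mu'=\deg\pr_{C*}\FF'+\deg(\gamma'+z'')^*\Lambda ,
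\]
where $z''\in X^{(d'')}$ is a constant cycle. This number does not depend on $z''$. Define $\mu''$ symmetrically.

We show that $\mu'\ge0$, with strict inequality if $\gamma'$ is not constant. Let $E\to F_0$ be a quotient of length $d''$ whose cycle $z''$ is disjoint from $\gamma'(c)$ for general $c\in C$. The map
\[
\eta\colon\pr_X^*E\longrightarrow\FF'\oplus\pr_X^*F_0
\]
is surjective over a dense open subset of $C$. Its image is torsion-free over $C$, hence flat, and defines $v\colon C\to Q$ with $\varphi v=\gamma'+z''$. Therefore
\[
0\le\deg v^*D=\mu'-\operatorname{length}(\operatorname{coker}\eta).
\]
If $\gamma'$ is not constant, some point $x$ lies in the support of $\gamma'(c_0)$ for some $c_0$, but not in that of the general $\gamma'(c)$. Take $F_0$ to be the direct sum of a quotient $E\to\FF'_{c_0}\to k(x)$ and $d''-1$ quotients of length one at general points. Then $\eta$ is not surjective at $(x,c_0)$, so $\mu'>0$. The same statements hold for $\mu''$.

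Since $D$ is $\varphi$-ample, $\varphi u$ is not constant. Hence $\mu'+\mu''>0$. If $\gamma''$ is constant, then $\deg u^*D=\mu'+\mu''$, a contradiction. The same equality holds if $C=\PP^1$: pull $\Lambda$ back along $(s,t)\mapsto\gamma'(s)+\gamma''(t)$, and use that the diagonal of $\PP^1\times\PP^1$ is linearly equivalent to the sum of the two rulings.

Finally, any morphism $\PP^1\to U$ lifts to the finite \'etale cover $X^d_\circ$, and so splits as $\gamma'+\gamma''$. This gives the last assertion.
\end{proof}

\begin{theorem}\label{descent}
In the setting of Theorem A, every isomorphism
\[
\sigma\colon Q_{d_1}(E_1,X_1)_\red\longrightarrow Q_{d_2}(E_2,X_2)_\red
\]
maps $M_1$ onto $M_2$ and descends to an isomorphism $\overline\sigma\colon X_1^{(d_1)}\to X_2^{(d_2)}$.
\end{theorem}

\begin{proof}
Identify the two reduced schemes by $\sigma$, and call the result $Q$. Throughout, $\{i,j\}=\{1,2\}$. Let $D_i$ be the pullback by $\varphi_i$ of an ample line bundle. By Lemma \ref{picard},
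\[
D_i\equiv a_jH_j+\varphi_j^*\Lambda_j .
\]
If some curve is contracted by both $\varphi_1$ and $\varphi_2$, then $a_1=a_2=0$. The two maps then contract the same curves. Their fibres are connected, so they have the same fibres, and the theorem follows from the properties of $M$ in \S2.1.

Assume from now on that no curve is contracted by both maps; we shall reach a contradiction. Then $a_j>0$, and $\varphi_j$ is finite on the fibres of $\varphi_i$. Lemma \ref{split} applies to the $j$-th Quot scheme, with $D=D_i/a_j$, and to every curve in a fibre of $\varphi_i$. Let $\Phi_i$ be the locus of \S2.3 for the $i$-th Quot scheme, at some point of $X_i$.

\begin{claim}\label{borderline}
We have $r_1=r_2=2$. Moreover, either $n_1=n_2=1$ and $d_1=d_2$, or $d_1=d_2=2$ and $n_1=n_2\ge2$.
\end{claim}

\begin{proof}
By Lemma \ref{split}, $\varphi_j^{-1}(\Delta_j)$ meets every complete rational curve in $\Phi_i$. Lemma \ref{curvilinear} and the quasi-finiteness of $\varphi_j|_{\Phi_i}$ give
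\[
(d_i-1)n_i+d_i(r_i-2)\ \le\ \dim\bigl(\Phi_i\cap\varphi_j^{-1}(\Delta_j)\bigr)\ \le\ \dim\Delta_j=(d_j-1)n_j .
\]
Adding these inequalities for $i=1,2$ shows that $r_1=r_2=2$ and that equality holds throughout. So $(d_1-1)n_1=(d_2-1)n_2$. Since $\Delta_j$ is irreducible, we also get $\Delta_j\subset\varphi_j(\overline{\Phi_i})$.

Suppose $d_j\ge3$ and $n_j\ge2$. Choose an irreducible curve $C_0\subset X_j$ and a point $x\notin C_0$. The cycles $y+(d_j-1)x$, for $y\in C_0$, form a curve in $\Delta_j$. It is dominated by a curve in $\overline{\Phi_i}$. After a finite base change, this contradicts Lemma \ref{split}, with $\gamma''=(d_j-1)x$.

So for each $j$ we have $n_j=1$ or $d_j=2$. Now $Q$ is smooth if $n_j=1$, and singular if $d_j=2$ and $n_j\ge2$, by Lemma \ref{two}. The claim follows.
\end{proof}

We write $d$ and $n$ for the common values.

\medskip
\noindent\underline{\textbf{Case 1: $n=1$.}}

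The variety $\overline{\Phi_1}$ has dimension $d$, so it surjects onto $X_2^{(d)}$. By Lemma \ref{picard}(1), any two points of $X_2^{(d)}$ are then joined by a chain of rational curves. So the Abel--Jacobi map is constant, and $X_2=\PP^1$. By Lemma \ref{picard}(2), $Q$ has Picard number two, and its nef cone is spanned by $D_1$ and $D_2$.

After a twist, $E_2=\OO(d-1)\oplus\OO(e)$ with $e\ge d-1$. Every $K\subset E_2$ of colength $d$ contains a copy of $E_2(-d)$ with torsion quotient, so $H^1(K)=0$. Hence $K\mapsto H^0(K)\subset H^0(E_2)$ is a morphism $\psi$ from $Q$ to a Grassmannian, with $\psi^*\OO(1)=H_2$. As in \cite[Claim 4.6]{BSV}, consider the $\PP^d$ of quotients of the first summand of $E_2$. It is contracted by $\psi$. So $H_2$ is nef and $\varphi_2$-ample but not ample, and it is numerically a multiple of $D_1$.

Thus $\psi$ contracts the fibres of $\varphi_1$, and no fibre of $\psi$ is a single point. But $K=\OO\oplus\OO(e-1)\subset E_2$ has colength $d$ and is globally generated, so it is the only point in its $\psi$-fibre. This is a contradiction.

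\medskip
\noindent\underline{\textbf{Case 2: $d=2$ and $n\ge2$.}}

Let $x\in X_1$ be the point used to define $\Phi_1$. Let $\Theta=\PP^1\times\PP^{n-1}$ parametrize the pairs $(K',Z)$, where $E_1/K'\cong k(x)$ and $Z$ is a subscheme of length two supported at $x$. Put $K''=\mm K'+I_ZE_1$. In a suitable basis,
\[
K'=\mm\oplus R,\qquad K''=I_Z\oplus\mm .
\]
So $K''\subset K'$ defines a line. One of its points is $\mm E_1$, and the others have quotient $\OO_Z$.

These lines form a $\Gamma$-equivariant $\PP^1$-bundle $p\colon W\to\Theta$ with a morphism to $Q$. This morphism contracts a section $\Sigma$ to the point $\mm E_1$, and maps $W\setminus\Sigma$ bijectively onto $\Phi_1$. The surjections $\OO^{\oplus2}\to\OO_Z$ with constant coefficients give a second section $\Sigma'$, disjoint from $\Sigma$. The morphism $\psi\colon W\to X_2^{(2)}$ induced by $\varphi_2$ is generically finite. Since $\dim W=n+1>\dim\Delta_2$, we have $\psi(W)\not\subset\Delta_2$. Let $B$ be the sum of the prime divisors other than $\Sigma$ contained in $\psi^{-1}(\Delta_2)$.

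We construct an ample divisor, not necessarily effective, with support in $B\cup\Sigma$. Let $c\subset\Sigma'\cong\PP^1\times\PP^{n-1}$ be a projective line in a fibre of either projection. A general $\Gamma$-translate of $c$ misses $\Sigma$ and the components of $\psi^{-1}(\Delta_2)$ of codimension at least two, and it is not contained in $B$. By Lemma \ref{split} it meets $B$. So $B\cdot c>0$. Write $B\sim p^*N+b\Sigma$. Since $\Sigma\cdot c=0$, the line bundle $N$ is ample on $\Theta$. As $\Sigma$ is $p$-ample, the divisor
\[
L=m(B-b\Sigma)+\Sigma\sim mp^*N+\Sigma
\]
is ample for $m\gg0$.

Let $\nu\colon\widetilde W\to W$ be the normalization of a component of $W\times_{X_2^{(2)}}X_2^2$ that dominates $W$. Let $\gamma_1,\gamma_2\colon\widetilde W\to X_2$ be the projections, let $h_1,h_2$ be the pullbacks by $\gamma_1,\gamma_2$ of an ample class, and put $\delta=h_1-h_2$. The two projections agree on $\nu^{-1}(B)_\red$, and are constant on each component of $\nu^{-1}(\Sigma)$. So $\delta$ is numerically trivial on the support of the ample divisor $\nu^*L$. Since $n\ge2$, this gives
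\[
\delta\cdot(\nu^*L)^n=0,\qquad\delta^2\cdot(\nu^*L)^{n-1}=0 .
\]
By the Hodge index theorem \cite[Theorem 9.6.3]{Kl2}, these two equalities imply $\delta\equiv0$. As $(\gamma_1,\gamma_2)$ is generically finite and $\dim X_2=n$, we obtain
\[
0<(h_1+h_2)^{n+1}=2^{n+1}h_1^{n+1}=0 ,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{lift}
In the situation of Theorem \ref{descent}, we have $(d_1,r_1,n_1)=(d_2,r_2,n_2)$, and $\sigma|_{V_1}$ is induced by an admissible isomorphism $G\colon P_1^d\to P_2^d$.
\end{proposition}

\begin{proof}
The general fibres $(\PP^{r_i-1})^{d_i}$ are isomorphic, and so are the bases $X_i^{(d_i)}$. This gives the equality of the triples.

The $d$ factors of a fibre of $V\to U$ are intrinsic, as they correspond to the generators of its nef cone. These generators form an \'etale cover of $U$ of degree $d$ inside the relative Picard scheme, and $X^d_\circ\to U$ is the $S_d$-torsor of their orderings. So $\sigma$ induces an isomorphism of these torsors over $U_1\cap\overline\sigma^{-1}(U_2)$. Since $X^d$ is the normalization of $X^{(d)}$ in $k(X^d)$, it extends to an equivariant isomorphism $g\colon X_1^d\to X_2^d$ over $\overline\sigma$.

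By equivariance, $g(X^d_{1,\circ})=X^d_{2,\circ}$, and hence $\sigma(V_1)=V_2$. The base change of $\sigma$ is an equivariant isomorphism $P^d_{1,\circ}\to P^d_{2,\circ}$ that respects the ordered factors of the fibres. It is therefore the fibre product of isomorphisms
\[
\gamma_i\colon\pr_i^*P_1\longrightarrow g^*\pr_i^*P_2\quad\text{over }X^d_{1,\circ}.
\]
It remains to extend $\gamma_i$ over $X_1^d$. It is a section of a $\PGL_r$-torsor, which is affine over $X_1^d$, so it suffices to extend it in codimension one. If $n\ge2$, there is nothing to prove.

Let $n=1$. For $j=1,2$, let $\Omega_j$ be the open subset of $\bigl(Q_d(E_j,X_j)\times_{X_j^{(d)}}X_j^d\bigr)_\red$ where the quotient is cyclic, that is, isomorphic to $\OO_{x_1+\dots+x_d}$. It is irreducible, being the image of the open set of surjections in the vector bundle on $X_j^d$ with fibres $\Hom(E_j,\OO_{x_1+\dots+x_d})$. It is dense in every fibre over $X_j^d$, since these fibres are irreducible. Restricting the quotient to the point $x_i$ gives a surjective morphism $\rho_j\colon\Omega_j\to\pr_i^*P_j$.

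Identify the two fibre products using $\sigma$ and $g$, and put $\Omega=\Omega_1\cap\Omega_2$. Then $\rho_2=\gamma_i\rho_1$ at every point of $\Omega$ where the right side is defined. Near a general point $z$ of a component of $X_1^d\setminus X^d_{1,\circ}$, represent $\gamma_i$ by a matrix of regular functions that is nonzero at $z$. Both $\rho_1$ and $\rho_2$ map the fibre $\Omega_z$ dominantly to $\PP^{r-1}$. So the value of the matrix at $z$ defines a dominant rational map of $\PP^{r-1}$, and is invertible. Thus $\gamma_i$ extends across $z$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Only $(2)\Rightarrow(3)$ needs proof. The equivariant isomorphisms $G$ and $g$ of Proposition \ref{lift} preserve the small diagonals. They restrict to an isomorphism $P_1\to P_2$ over an isomorphism $X_1\to X_2$, and this gives (3).
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $G$ be given by Proposition \ref{lift}. Identify the two projective bundles by the isomorphism just constructed. This changes $\sigma$ by a natural isomorphism. So we may assume that $P_1=P_2=P$ and that $G$ is the identity on the small diagonal.

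\medskip
\noindent\underline{\textbf{Case 1: $d\ge3$.}}

By Proposition \ref{powers}, $G=T_f\circ h^{\times d}$. Since $G$ and $T_f$ descend to $X^d$, so does $h^{\times d}$, and $h\in\Aut_*(P)$. Thus $\sigma$ agrees on $V$, hence on $M$, with the natural automorphism defined by $h$ followed by $\tau_f$.

\medskip
\noindent\underline{\textbf{Case 2: $d=2$.}}

The normality and the bijection follow from \S2.4 and Proposition \ref{lift}.

Suppose $A(P)=0$, and write $P=Y'\times Y''$ as in Proposition \ref{powers}(2). Since $G$ is admissible, $G_1(y,z)$ depends on $z$ only through $\pi(z)$. So $P\to Y''$ factors through a smooth morphism $X\to Y''$. If $X'$ is one of its fibres, then $Y'\cong P|_{X'}$. The projective bundles $P\to X$ and $P\to X'\times Y''$ contract only curves of the form $C\times\{y''\}$. Whether such a curve is contracted does not depend on $y''$, and the two maps agree for one value of $y''$. So they have the same fibres. Hence $X\cong X'\times Y''$, and $G$ is a partial swap.

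Suppose finally that $n=1$ and $A(P)\ne0$. Automorphisms of $P$ over $X$ form an affine group, so $A(P)\to\Aut^0(X)$ has finite kernel. Hence $X$ and $A(P)$ are elliptic curves, and $A(P)$ acts transitively on $X$. For an endomorphism $b$ of an elliptic curve and an integer $m\geq2$, we have
\begin{equation}\label{unit}
1+mb\text{ invertible}\quad\Longrightarrow\quad b=0,\ \text{ or }\ m=2\text{ and }b=-1.
\end{equation}
Indeed, $u=1+mb$ satisfies $m^2\deg b+\deg(u+1)=\deg(u-1)+\deg(u+1)=4$.

Since $g$ is equivariant and fixes the diagonal, $g(x,y)=\bigl(x+b(x-y),\,y+b(y-x)\bigr)$ for some $b\in\End(X)$, and $1+2b$ is invertible. By \eqref{unit}, $g$ is the identity or the exchange of the factors. In the first case, for each $x$ the map $y\mapsto\gamma_1(x,y)$ from $X$ to the affine group $\Aut(P_x)$ is constant, so $G$ is the identity. In the second case, the isomorphisms $\gamma_1(x,y)\colon P_x\to P_y$, for fixed $x$, trivialize $P$. Composing with the partial swap of $\PP^{r-1}\times X$ reduces us to the first case.
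\end{proof}

\section{The whole Quot scheme in large rank}

We now prove Supplement B and Corollary B. The main point is the following statement.

\begin{theorem}\label{rigid}
Suppose $\operatorname{char}k=0$ and $r\ge d+2$. An automorphism $\sigma$ of the scheme $Q_d(E,X)$ that restricts to the identity on $M$ is the identity.
\end{theorem}

Let $\mathcal R=(k[\mathcal C]\otimes\operatorname{Mat}_d)^{\GL_d}$ be the algebra of equivariant morphisms from the commuting scheme to the $d\times d$ matrices. The next lemma is the analogue for $\mathcal R$ of the theorem of Domokos \cite{Do} and Vaccarino \cite{Va} on $k[\mathcal C]^{\GL_d}$.

\begin{lemma}\label{covariants}
Suppose $\operatorname{char}k=0$. The algebra $\mathcal R$ is commutative, and its elements take diagonal values on tuples of diagonal matrices. An element that vanishes on all such tuples is zero.
\end{lemma}

\begin{proof}
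By Procesi's theorem \cite[Theorems 1.3 and 2.1]{Pr}, the equivariant morphisms $\operatorname{Mat}_d^n\to\operatorname{Mat}_d$ are generated by the coordinate matrices and the traces of their products. Since $\GL_d$ is linearly reductive, the same is true of $\mathcal R$, with the commuting coordinate matrices $\xi=(\xi_1,\dots,\xi_n)$. This gives the first two assertions.

For $u\in k[t_1,\dots,t_n]$, put $s(u)=\operatorname{tr}u(\xi)-u(\xi)\in\mathcal R$. Then $s$ is linear and $s(1)=d-1$. Let $e_d$ be Newton's polynomial, which expresses the $d$-th elementary symmetric function in terms of power sums. Then $e_d\bigl(s(u),s(u^2),\dots,s(u^d)\bigr)$ is the coefficient of $T^d$ in
\[
\det\bigl(1+Tu(\xi)\bigr)\,\bigl(1+Tu(\xi)\bigr)^{-1},
\]
and this is zero by the Cayley--Hamilton theorem. Polarizing in $u$ expresses any product of $d$ values of $s$ as a linear combination of shorter products. So $\mathcal R$ is spanned by the elements
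\[
u_0(\xi)\,s(u_1)\cdots s(u_m),\qquad 0\le m\le d-1,
\]
where $u_0$ is a monomial and $\{u_1,\dots,u_m\}$ is a multiset of nonconstant monomials.

On the diagonal tuple with joint eigenvalues $p_1,\dots,p_d\in\Aff^n$, the first diagonal entry of this element is $u_0(p_1)\prod_{j=1}^m\sum_{l\ge2}u_j(p_l)$. These polynomials are linearly independent. Indeed, in a nontrivial relation choose a term with $m$ maximal. The monomial $u_0(p_1)u_1(p_2)\cdots u_m(p_{m+1})$ occurs in that term and in no other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
For $x\in X$, let $Y_x\subset Q$ be the Grassmannian of $d$-dimensional quotients of the fibre of $E$ at $x$.

\begin{claim}\label{formal}
The automorphism $\sigma$ is the identity on the formal completion of $Q$ along $Y_x$.
\end{claim}

\begin{proof}
Let $S\subset\Hom(k^r,k^d)$ be the open set of surjections. Put $\widetilde N=\mathcal C\times S$ and $N=\widetilde N/\GL_d$. The grading of $k[\mathcal C]$ makes $N$ a cone over $S/\GL_d=Y_x$. By \S2.1, the completion of $Q$ along $Y_x$ is that of $N$ along its zero section. Here $M$ corresponds to the reduced subcone $N'$ obtained as the closure of the diagonalizable tuples.

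Let $\mathcal I$ and $\mathcal J$ be the ideals of $Y_x$ and $N'$ in the completion. Tuples with at most one nonzero matrix are limits of diagonalizable ones, and they span $\operatorname{Mat}_d^n$. So the homogeneous ideal $\mathcal J$ is contained in $\mathcal I^2$. In particular $Y_x\subset M$, and $\sigma$ acts on the completion. The operator $\partial=\sigma^*-1$ has image in $\mathcal J$ and satisfies
\[
\partial(ab)=a\,\partial b+b\,\partial a+\partial a\,\partial b .
\]
Hence $\partial(\mathcal I^j)\subset\mathcal I^{j+1}$ for all $j\ge0$. Suppose $\partial\ne0$, and let $m\ge1$ be the largest integer with $\partial(\mathcal I^j)\subset\mathcal I^{j+m}$ for all $j\geq0$. Then $\partial$ induces a nonzero derivation of degree $m$ of $\bigoplus_j\mathcal I^j/\mathcal I^{j+1}$, with image in the ideal of $N'$. In other words, we get a vector field $\theta\ne0$ on $N$ that vanishes at the points of $N'$.

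The complement of $S$ has codimension $r-d+1\ge3$. Therefore
\[
H^0(\widetilde N,\OO)=k[\mathcal C]\otimes k[\Hom(k^r,k^d)],\qquad H^1(\widetilde N,\OO)=0 .
\]
The obstruction to lifting $\theta$ to an invariant vector field on the $\GL_d$-torsor $\widetilde N$ lies in $(H^1(\widetilde N,\OO)\otimes\mathfrak{gl}_d)^{\GL_d}=0$. Let $\widetilde\theta$ be such a lift. It is determined by its values on the matrices $\xi_1,\dots,\xi_n$ and on the columns $v_1,\dots,v_r$ of the surjection. These values are equivariant and polynomial in the $v_j$. Equivariance under scalars shows that
\[
\widetilde\theta(\xi_i)=a_i,\qquad\widetilde\theta(v_j)=\sum_lb_{jl}v_l,\qquad\text{with }a_i,b_{jl}\in\mathcal R .
\]

At a point $(\xi,v)$ with $\xi$ diagonal, $\widetilde\theta$ is tangent to the $\GL_d$-orbit. So there is a matrix $\zeta$, depending on the point, with
\[
a_i(\xi)=[\zeta,\xi_i],\qquad\sum_lb_{jl}(\xi)v_l=\zeta v_j .
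\]
The matrix $a_i(\xi)$ is diagonal, while $[\zeta,\xi_i]$ has zero diagonal, so both vanish. By Lemma \ref{covariants}, $a_i=0$. For general diagonal $\xi$, it also follows that $\zeta$ is diagonal. Then the $s$-th row of $v$ is an eigenvector of the $r\times r$ matrix $(b_{jl}(\xi)_{ss})_{j,l}$. That row can be any nonzero vector, so this matrix is scalar. By Lemma \ref{covariants}, $b_{jl}=\delta_{jl}b$ for some $b\in\mathcal R$, and $[b,\xi_i]=0$. Thus $\widetilde\theta$ is the vertical vector field defined by $b$. So $\theta=0$, a contradiction.
\end{proof}

\begin{claim}\label{associated}
The closure $Z$ of any associated point of $Q$ meets some $Y_x$.
\end{claim}

\begin{proof}
Closures of associated points are compatible with \'etale base change, and are stable under actions of connected algebraic groups. Take a cycle $\sum m_ix_i\in\varphi(Z)$, with the $x_i$ distinct. Translating the factors of the local model $\prod_iQ_{m_i}(\OO^{\oplus r},\Aff^n)$ independently, we see that $\varphi(Z)$ contains a dense set of cycles with these multiplicities. Being closed, it contains a cycle $dx$.

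So we may work in $Q_d(\OO^{\oplus r},\Aff^n)$, and assume that $Z$ contains a point $(\xi,v)$ supported at the origin. Suppose that $v_1,\dots,v_r$ span a proper subspace of $k^d$. Since $r\ge d$, we can use $\GL_r$ to arrange $v_r=0$. For some polynomial $u$ and some $j<r$, the vector $u(\xi)v_j$ lies outside the span. The $\mathbb G_a$-action $v_r\mapsto v_r+c\,u(\xi)v_j$ then gives a point of $Z$ with a larger span. Repeating this, we may assume that $v$ is surjective. Now $(t\xi,v)\in Z$ for all $t\ne0$, and the limit at $t=0$ lies in $Z\cap Y_x$.
\end{proof}

Let $\mathcal K\subset\OO_Q$ be the ideal of the equalizer of $\sigma$ and the identity. By Claim \ref{formal}, its support misses every $Y_x$. If $\mathcal K$ were nonzero, its support would contain the closure of an associated point of $Q$, against Claim \ref{associated}. So $\sigma$ is the identity.
\end{proof}

\begin{proof}[Proof of Supplement B]
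If $n\le2$, then $Q_\red=M$ by \S2.1. For the second assertion, natural isomorphisms and twists are defined on the whole Quot scheme. By Theorem B, a given isomorphism differs from a composition of these by an automorphism that is the identity on $M$. Theorem \ref{rigid} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary B]
(1) For curves $Q=M$, and the only partial swaps are the identity and $\alpha_{C,r}$. This settles $d=2$. Let $d\ge3$. As in the proof of Theorem B, $A(P)$ is zero or is an elliptic curve acting transitively on the curve. By \eqref{unit}, every twist has $f_*=0$. So $f$ is constant and $\tau_f$ is natural.

(2) The homomorphism $A(P)\to\Aut^0(X)$ has finite kernel, so $A(P)=0$ and all twists are trivial. The group $\Aut_*(P)$ acts faithfully on $V$, and the result follows from Supplement B.
\end{proof}

\end{document}
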